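\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\bo}{\mathbf 0}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}

\title{Voronoi cells and random lattices avoiding large convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

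\begin{document}

\begin{abstract}
Str\"ombergsson determined the order of magnitude of the probability that
a random unimodular lattice avoids a large ball, cut ball, cone or cylinder,
and bounded the collision kernel of the periodic Lorentz gas.
We give short proofs of these theorems, in all dimensions and with the same
uniformity. The upper bound for a ball comes from covering an enlarged
Voronoi cell by translates of the ordinary one.
The other bounds each follow from a single slicing by a lattice hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}

Fix $d\geq2$, and let $\mu$ be the $\SL_d(\R)$-invariant probability measure
on the lattices $L\subset\R^d$ of covolume one.
We say that $L$ \emph{avoids} a set $\fC$ if $L\cap\fC\subset\{\bo\}$, and put
\[
p(\fC)=\mu(\{L: L\text{ avoids }\fC\}).
\]
We write $|\cdot|$ for volume in the relevant dimension.
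All constants, implied or named, depend on $d$ alone.

Athreya and Margulis \cite{AM} showed that $p(\fC)\ll|\fC|^{-1}$ for all
measurable $\fC$. Str\"ombergsson \cite{S} found that the probability can be much
smaller when $\fC$ is convex with the origin near its boundary, and he
determined its order for several families of such sets.
His estimates underlie the asymptotic analysis of the periodic Lorentz gas in
\cite{MS2}. The purpose of this paper is to prove the four theorems of \cite{S}
in a simpler way.

Our starting point is a statement about a single lattice. For $s\geq0$ set
\[
V_s(L)=\{\bx\in\R^d:\ 2\bx\cdot\bl\leq\|\bl\|^2+s^2\ \text{ for all }\bl\in L\}.
\]
This convex set contains $\bo$, and $V_0(L)$ is the Voronoi cell of $L$,
which has volume one.

\begin{prop}\label{CELL}
We have $|V_s(L)|\leq2^d\,\#\{\bl\in L:\|\bl\|\leq s\}$.
\end{prop}

If $\|\bq\|^2=r^2+s^2$, then $L$ avoids the open ball with center $\bq$ and
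radius $r$ exactly when $\bq\in V_s(L)$.
For $s=0$ this explains the exponent $-2$ in the theorem below.
The Voronoi cell reaches the sphere $\|\bx\|=r$ with probability $O(r^{-d})$,
and having volume one, it covers a fraction $O(r^{-d})$ of that sphere.

\subsection{Bounds on $p(\fC)$ for balls and cut balls}

\begin{thm}[{\cite[Thm.\ 1.2]{S}}]\label{BALL}
There are constants $c_1,c_2>0$ with the following property.
Let $\fC$ be a ball with center $\bq$, radius $r$ and volume $v\geq\frac12$,
and let $\tau=(\|\bq\|-r)/\max(\|\bq\|,r)$. Then
\[
p(\fC)\ll v^{-2}+\max(\tau,0)^{\frac{d-1}2}v^{-1}.
\]
The reverse bound holds if $\tau\geq-c_1v^{-\frac2{d-1}}$, while
$p(\fC)=0$ if $\tau\leq-c_2v^{-\frac2{d-1}}$.
\end{thm}

By a \emph{base} we mean a relatively open $(d-1)$-dimensional ball $D$
with $\bo\in\overline D$. If $D$ has radius $b$ and center $\bz$,
its \emph{edge ratio} is $e=1-\|\bz\|/b$.

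\begin{thm}[{\cite[Thm.\ 1.3]{S}}]\label{CUT}
There are constants $c_1,c_2>0$ with the following property.
Let $B$ be a ball with center $\bq$ and radius $r$ such that
$\bo\in\overline B$, and let $\bn$ be a unit vector.
Suppose that $\fC=\{\bx\in B:\bn\cdot\bx>0\}$ has volume $v\geq\frac12$.
Put $t=1-\bn\cdot\bq/r$, and for $t>0$ let $e$ be the edge ratio of
$B\cap\bn^\perp$. Then
\[
p(\fC)\ll v^{-2}\bigl(1+v^{\frac2d}t^{1-\frac1d}\bigr).
\]
The reverse bound holds if $t=0$ or $ev^{\frac2d}t^{1-\frac1d}\leq c_1$,
while $p(\fC)=0$ if $t>0$ and $ev^{\frac2d}t^{1-\frac1d}\geq c_2$.
\end{thm}

\subsection{The conditional probability; cones and the periodic Lorentz gas}

For $\bp\neq\bo$, consider the lattices of covolume one having $\bp$ as a
primitive vector. They carry a unique probability measure $\mu_{\bp}$
invariant under the stabilizer of $\bp$ in $\SL_d(\R)$.
The conditional law of $L$ given $\bp\in L$ restricts to
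$\zeta(d)^{-1}\mu_{\bp}$ on these lattices, by its definition in
\cite[Sec.\ 7.1]{MS1}.
We only condition on $\bp$ when $\fC$ contains the open segment from $\bo$ to
$\bp$ but neither endpoint. Avoiding $\fC$ then forces $\bp$ to be primitive,
so the conditional probability studied in \cite{S} is
\[
p_{\bp}(\fC)=\zeta(d)^{-1}\mu_{\bp}(\{L:L\text{ avoids }\fC\}).
\]
Given a base $D$ and a point $\bp$ outside its hyperplane, the interior of the
convex hull of $D\cup\{\bp\}$ will be called a \emph{cone} with apex $\bp$,
and that of $D\cup(\bp+D)$ a \emph{cylinder}.

\begin{thm}[{\cite[Cor.\ 1.4, Thm.\ 1.6]{S}}]\label{CONE}
There are constants $c_1,c_2>0$ with the following property.
Let $\fC$ be a cone or cylinder of volume $v\geq\frac12$ whose base has edge
ratio $e$. Then
\[
p(\fC)\ll v^{-2+\frac2d}.
\]
The reverse bound holds if $ev^{\frac2d}\leq c_1$, while $p(\fC)=0$ if
$ev^{\frac2d}\geq c_2$. If $\fC$ is a cone with apex $\bp$ and $e>0$,
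all three assertions also hold for $p_{\bp}(\fC)$.
\end{thm}

In \cite{S} these three results take the form $F(k_2v)\leq p\leq F(k_1v)$,
where $F$ is comparable to the displayed bound up to the threshold and is zero
beyond it. The two forms are equivalent: replacing $v$ by $kv$ moves the
threshold by a power of $k$, and multiplies the bound by a factor between
$k^{-1}$ and $k^{-2}$.

Write $\bx=(x_1,\bx')$ with $\bx'\in\R^{d-1}$. For $\xi>0$ and $\bw,\bz$ in the
open unit ball of $\R^{d-1}$, the collision kernel of the periodic Lorentz gas
in the Boltzmann-Grad limit \cite{MS1} is
$\Phi_{\bo}(\xi,\bw,\bz)=p_{\bp}(\fC)$, where
\begin{equation}\label{CYL}
\fC=\{\bx:0<x_1<\xi,\ \|\bx'-\bz\|<1\},\qquad\bp=(\xi,\bz+\bw).
\end{equation}

\begin{thm}[{\cite[Thm.\ 1.8]{S}}]\label{KERNEL}
Let $d\geq3$, and let $\varphi$ be the angle between $\bw,\bz\neq\bo$. Then
\[
\Phi_{\bo}(\xi,\bw,\bz)\ll
\begin{cases}
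\xi^{-2+\frac2d}\min\bigl\{1,(\xi\varphi^d)^{-1+\frac2{d(d-1)}}\bigr\}
&\text{if }\varphi\leq\frac\pi2,\\[3pt]
\xi^{-2}\min\bigl\{1,(\xi(\pi-\varphi)^{d-2})^{-1+\frac2{d-1}}\bigr\}
&\text{if }\varphi\geq\frac\pi2.
\end{cases}
\]
\end{thm}

\subsection{Relation to earlier work}

The proofs in \cite{S} first establish upper and lower recursive inequalities
for $p(\fC)$ by integrating over Siegel sets.
The ball, the cut ball and the conditioned cone are then treated by three
inductions on the dimension, which for the cut ball requires a close study of
all its hyperplane sections.
Here Proposition~\ref{CELL} replaces the first induction.
Cones are treated directly, with one argument for $\mu$ and $\mu_{\bp}$,
and the upper bound for the cut ball follows by inscribing one ball and one cone.
All lower bounds come from one counting lemma.
No Siegel sets or Iwasawa coordinates appear.
Theorem~\ref{KERNEL} no longer depends on cut or doubly cut balls, on the
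support of $\Phi_{\bo}$, or on the explicit formula for $d=2$.

Several ideas are retained from \cite{S}.
Lemma~\ref{SLICE} is a coordinate-free version of the slicing used there.
Lemma~\ref{SECTION}, and its combination with the bound $|\fC|^{-1}$, are
adapted from \cite[Sec.\ 6]{S}.
Also from \cite{S} are the use of Minkowski's theorem for vanishing, the use of
small sections for lower bounds, and the division into cases in
Section~\ref{KERNELSEC}.
We do not revisit the recursive bounds for general convex sets, or the
supplementary propositions on $\Phi_{\bo}$.
The set $V_s(L)$ is a power cell in the sense of \cite{Au}.
The part of the Voronoi cell of a random lattice lying in a given ball has been
studied by Ordentlich \cite{O} in connection with quantization and coding.

\subsection{Organization of the paper}

Section~\ref{GENSEC} contains three general lemmas.
Balls are treated in Section~\ref{BALLSEC}, cones in Section~\ref{CONESEC},
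cut balls in Section~\ref{CUTSEC} and the collision kernel in
Section~\ref{KERNELSEC}.
Sections~\ref{CONESEC} and~\ref{KERNELSEC} are independent of
Sections~\ref{BALLSEC} and~\ref{CUTSEC}.

\section{General bounds}\label{GENSEC}

\subsection{Preliminaries}

We use three classical facts.
The first is Minkowski's theorem: a symmetric convex set in $\R^n$ of volume
greater than $2^n\Delta$ contains a non-zero point of each lattice of covolume
$\Delta$.
The second is that a locally finite invariant measure on a homogeneous space of
a Lie group is unique up to a scalar \cite[Sec.\ 2.6]{F}.
In particular, the dual $L^*$ of a Haar-random lattice $L$ is Haar-random.

The third is Siegel's formula \cite{Si}: a Haar-random lattice of covolume
$\Delta$ in $\R^n$, $n\geq2$, has on average $|S|/\Delta$ non-zero points and
$|S|/(\zeta(n)\Delta)$ primitive points in a Borel set $S$.
For $n=1$, $|S|/\Delta$ is still an upper bound if $S$ is an interval with
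$0\in\overline S$.
By Siegel's formula null sets do not affect $p(\fC)$, so we take all our convex
sets $\fC$ to be open.

The next lemma is a case of Khinchin's flatness theorem \cite{K}.
We include the standard argument (cf.\ \cite{LLS}).

\begin{lem}\label{FLAT}
There is a constant $A\geq1$ such that, if $L$ avoids a ball, cone or cylinder
$\fC$, then some primitive $\bu\in L^*$ satisfies $|\bu\cdot(\bx-\by)|\leq A$
for all $\bx,\by\in\overline\fC$.
\end{lem}

\begin{proof}
Let $L$ have any covolume, and let $\lambda$ be the least length of a non-zero
vector of $L^*$. By Minkowski's theorem for $L$ and $L^*$, a shortest non-zero
$\bl\in L$ has $\|\bl\|\ll\lambda^{-1}$.
The projection of $L$ to $\bl^\perp$ has dual $L^*\cap\bl^\perp$, whose non-zero
vectors again have length at least $\lambda$.
Repeating this $d$ times shows that every point of $\R^d$ is within
$O(\lambda^{-1})$ of $L$.
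The lemma is invariant under linear maps, so we may assume that
$\fC\setminus\{\bo\}$ contains a ball of radius $\gg\operatorname{diam}\fC$.
Then $\lambda\operatorname{diam}\fC\ll1$.
\end{proof}

\subsection{Slicing by a lattice hyperplane}

Let $\widehat{L^*}$ be the set of primitive vectors of $L^*$.
For $\bu\in\widehat{L^*}$, the lattice $L\cap\bu^\perp$ has covolume $\|\bu\|$.
Accordingly, for any $\bu\neq\bo$ we let $\Lambda_{\bu}$ be a Haar-random lattice
of covolume $\|\bu\|$ in $\bu^\perp$, and we put $|S|_{\bu}=|S|/\|\bu\|$ for
$S\subset\bu^\perp$. If $\pi_j$ deletes the $j$th coordinate and $u_j\neq0$, then
\begin{equation}\label{PROJ}
|S|_{\bu}=|\pi_jS|/|u_j|.
\end{equation}
There is one exception to this notation. When we work with $\mu_{\bp}$ and
$\bu\cdot\bp=0$, we give $\Lambda_{\bu}$ the law analogous to $\mu_{\bp}$ on the
lattices in $\bu^\perp$ of covolume $\|\bu\|$ having $\bp$ as a primitive vector.

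\begin{lem}\label{SLICE}
For every Borel function $f\geq0$,
\[
\int\sum_{\bu\in\widehat{L^*}}f(\bu,L\cap\bu^\perp)\,d\mu(L)
=\frac1{\zeta(d)}\int_{\R^d}\E f(\bu,\Lambda_{\bu})\,d\bu.
\]
If $\bp=(h,\bp')$ with $h>0$, and $k\in\Z$ with $(d,k)\neq(2,0)$, then
\[
\int\sum_{\bu\in\widehat{L^*},\ \bu\cdot\bp=k}f(\bu,L\cap\bu^\perp)\,d\mu_{\bp}(L)
=\frac{\gamma_k}h\int_{\bu\cdot\bp=k}\E f(\bu,\Lambda_{\bu})\,d\bu',
\]
where $\gamma_k\leq1$ and $\gamma_1=1$.
\end{lem}

\begin{proof}
Both sides of each identity define measures on pairs $(\bu,\Lambda)$.
They are invariant under $\SL_d(\R)$, respectively the stabilizer of $\bp$,
acting dually on $\bu$. This action is transitive: the group is transitive on
the vectors $\bu$ in question, and the stabilizer of $\bu$ induces all of
$\SL(\bu^\perp)$ (for $k=0$, all elements of it fixing $\bp$).
So it suffices to consider functions $f$ of $\bu$ alone.

The first identity is then Siegel's formula for $L^*$.
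For the second, a unimodular map preserving $\be_1^\perp$ reduces us to
$\bp=\be_1$. In that case
\[
L^*=\bigcup_{k\in\Z}\{k\}\times(\Lambda+k\by),
\]
with $\Lambda\subset\R^{d-1}$ Haar-random of covolume one and $\by$ uniform
modulo $\Lambda$, since this law has the required invariance.
The non-zero points in each layer have Lebesgue measure as their mean
(for $k=0$ by Siegel's formula), and for $k=1$ they are all primitive.
\end{proof}

\subsection{Bounding the probabilities from below}

\begin{lem}\label{LOW}
There is a constant $c_0>0$ with the following property.
Let $\fC$ be open and convex, and let $W\subset\R^d\setminus\{\bo\}$ be a Borel
set of diameter $\delta$. Suppose that for every $\bu\in W$:
\begin{enumerate}
\item[(a)] $\delta^{d-1}\|\bu\|\leq c_0$;
\item[(b)] $\bu\cdot\bx\notin\Z\setminus\{0\}$ for all $\bx\in\fC$;
\item[(c)] either $\fC\cap\bu^\perp=\emptyset$, or $\bo\in\overline\fC$ and
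$|\fC\cap\bu^\perp|_{\bu}\leq\frac12$.
\end{enumerate}
Then $p(\fC)\gg|W|$. If $W\subset\{\bu\cdot\bp=1\}$, where $\bp=(h,\bp')$ and
$h>0$, then $L$ avoids $\fC$ with $\mu_{\bp}$-probability $\gg h^{-1}|\pi_1W|$.
\end{lem}

\begin{proof}
Call a pair $(\bu,\Lambda)$ with $\bu\in W$ \emph{good} if $\Lambda$ avoids
$\fC$ and $\Lambda^*$ has no non-zero vector of length at most $\delta$.
By Siegel's formula, (a) and (c), the pair $(\bu,\Lambda_{\bu})$ is good with
probability at least $\frac12-O(c_0)\geq\frac14$.

Suppose that $\bu\in\widehat{L^*}$ and $(\bu,L\cap\bu^\perp)$ is good.
Then $L$ avoids $\fC$, by (b).
Moreover $(L\cap\bu^\perp)^*$ is the projection of $L^*$ to $\bu^\perp$,
so every vector of $L^*\cap W$ projects to $\bo$.
Hence each $L$ has at most two good pairs.
Now apply Lemma~\ref{SLICE} to the indicator function of the good pairs.
\end{proof}

In each application we first fix a small constant $c$ to ensure (a) and (b),
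and then a much smaller constant $\varepsilon$ to ensure (c).

\section{The case of a ball; proof of Theorem \ref{BALL}}\label{BALLSEC}

\begin{proof}[Proof of Proposition \ref{CELL}]
Let $\bx\in V_s(L)$, and let $\bl$ be a point of $L$ nearest to $\bx/2$.
From $\|\bx/2-\bl\|\leq\|\bx/2\|$ we get
\[
2\|\bl\|^2\leq2\bx\cdot\bl\leq\|\bl\|^2+s^2.
\]
Thus $\frac12V_s(L)$ is covered by the cells $\bl+V_0(L)$ with $\|\bl\|\leq s$,
and each of these has volume one.
\end{proof}

Let $\fC$ be as in Theorem~\ref{BALL}, and put
$s=\bigl|\|\bq\|^2-r^2\bigr|^{1/2}$. Note that
\begin{equation}\label{STAU}
rs^{d-1}\asymp v|\tau|^{\frac{d-1}2}\qquad\text{if }\|\bq\|\leq2r.
\end{equation}

\subsection{The upper bound}

We claim that, with no restriction on the volume,
\begin{equation}\label{BALLUP}
p(\fC)\ll r^{-2d}(1+rs^{d-1})\qquad\text{if }\|\bq\|\geq r.
\end{equation}
Lemmas~\ref{FLAT} and~\ref{SLICE} give $p(\fC)\ll r^{-d}$,
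so we may assume $s<r/A$.

By rotation invariance, $p(\fC)$ is the expected fraction of the sphere
$\|\bx\|=\|\bq\|$ that lies in $V_s(L)$.
This fraction is at most $|V_s(L)|/v$, because $V_s(L)$ is convex and contains
$\bo$. By Lemma~\ref{FLAT} it is zero unless some $\bu\in\widehat{L^*}$ has
$\|\bu\|\leq A/r$.
For such $\bu$, every $\bl\in L$ with $\|\bl\|\leq s$ has $|\bu\cdot\bl|<1$, and
so lies in $\bu^\perp$.
Proposition~\ref{CELL}, Lemma~\ref{SLICE} and Siegel's formula now give
\begin{align*}
p(\fC)&\ll r^{-d}\int_{\|\bu\|\leq A/r}
\E\,\#\{\bl\in\Lambda_{\bu}:\|\bl\|\leq s\}\,d\bu\\
&\ll r^{-d}\int_{\|\bu\|\leq A/r}\Bigl(1+\frac{s^{d-1}}{\|\bu\|}\Bigr)d\bu
\ll r^{-2d}(1+rs^{d-1}).
\end{align*}

This proves \eqref{BALLUP}, and hence the upper bound of the theorem when
$r\leq\|\bq\|\leq2r$. If $\|\bq\|>2r$, then $\tau>\frac12$ and
$p(\fC)\ll r^{-d}$ suffices. If $\|\bq\|<r$, we apply \eqref{BALLUP} to a ball
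of radius $r/2$ inside $\fC$ with $\bo$ on its boundary.

\subsection{Vanishing}

Suppose that $\|\bq\|<r$ and that $L$ avoids $\fC$.
Then $2|\bq\cdot\bl|\leq\|\bl\|^2-s^2$ for all non-zero $\bl\in L$.
Hence $V_0(L)$ contains both $\bq$ and the ball of radius $s/2$ about $\bo$.
By convexity,
\[
1=|V_0(L)|\gg s^{d-1}\max(s,\|\bq\|)\gg rs^{d-1}.
\]
By \eqref{STAU} this means $|\tau|\ll v^{-\frac2{d-1}}$.

\subsection{The lower bound}\label{BALLLOW}

We apply Lemma~\ref{LOW} to subsets of $U=\{0<\|\bu\|\leq c/r\}$.
Since $r\gg1$, we can fix $c\leq\frac14$ so that (a) holds.
Condition (b) holds on all of $U$ if $\|\bq\|\leq r/(2c)$.
Let $\theta$ be the angle between $\bu$ and $\bq$
(or between $\bu$ and $\be_1$, if $\bq=\bo$).

First let $\|\bq\|\leq r$ and $rs^{d-1}\leq\varepsilon$.
Take for $W$ the $\bu\in U$ with $\|\bu\|\geq c/(2r)$ and
$\theta\leq\varepsilon r^{-\frac d{d-1}}$.
The ball $\fC\cap\bu^\perp$ has radius
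$(s^2+\|\bq\|^2\sin^2\theta)^{1/2}\leq s+r\theta$, so
$|\fC\cap\bu^\perp|_{\bu}\ll\varepsilon/c$.
Thus (c) holds, and $p(\fC)\gg|W|\gg r^{-2d}$.

Next let $r<\|\bq\|\leq r/(2c)$.
The previous case, applied to the concentric ball of radius $\|\bq\|$, gives
$p(\fC)\gg r^{-2d}$. Also $\fC\cap\bu^\perp=\emptyset$ when
$\cos\theta>1-\tau$. Taking $W=\{\bu\in U:\theta<\sqrt\tau\}$ therefore gives
$p(\fC)\gg\tau^{\frac{d-1}2}r^{-d}$.

Finally let $\|\bq\|>r/(2c)$. Then $\bu\cdot\bq$ ranges over an interval
containing $[-\frac12,\frac12]$ as $\bu$ ranges over $U$, so the set
$W=\{\bu\in U:\operatorname{dist}(\bu\cdot\bq,\Z)>\frac14\}$ has volume
$\gg|U|$. For $\bu\in W$ the function $\bu\cdot\bx$ takes no integer value on
$\fC$. Hence $p(\fC)\gg r^{-d}$, and Theorem~\ref{BALL} is proved.\qed

\section{The case of a cone; proof of Theorem \ref{CONE}}\label{CONESEC}

A cylinder contains a cone with the same base and comparable volume, and a cone
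is contained in such a cylinder. For $p(\fC)$ it therefore suffices to prove
the upper bound and the vanishing for cones, and the lower bound for cylinders.
Only the lower bounds will use the assumption $v\geq\frac12$.

Let $K$ be a cone with apex $\bp=(h,\bp')$, $h>0$, whose base
$D\subset\be_1^\perp$ has radius $b$ and center $(0,\bz)$.
Thus $|K|\asymp hb^{d-1}$. We treat $\mu$ and $\mu_{\bp}$ together.

\subsection{The upper bound}

By Lemma~\ref{FLAT}, if $L$ avoids $K$ then some $\bu\in\widehat{L^*}$ satisfies
\begin{equation}\label{KFLAT}
b\|\bu'\|\ll1\quad\text{and}\quad|k|\ll1,\qquad\text{where }k=\bu\cdot\bp.
\end{equation}
Since $d\bu=h^{-1}dk\,d\bu'$, the two parts of Lemma~\ref{SLICE} have the same
form, with $k$ real for $\mu$ and integral for $\mu_{\bp}$.
For both measures we obtain
\begin{equation}\label{FIRST}
\PP(L\text{ avoids }K)\ll|K|^{-1}.
\end{equation}
(In the excluded case $d=2$, $k=0$ we have $\|\bu'\|=h$, which contradicts
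\eqref{KFLAT} when $|K|$ is large.)
For $d=2$ this is the required bound, so let $d\geq3$.

For $\bu'\neq\bo$, let $\omega\in[0,\frac\pi2]$ be the angle between the lines
$\R\bu'$ and $\R\bz$ (any fixed line, if $\bz=\bo$).
The ball $D\cap\bu^\perp$ has radius $\rho b$, where
\begin{equation}\label{RHO}
\rho=\Bigl(1-\frac{(\bu'\cdot\bz)^2}{b^2\|\bu'\|^2}\Bigr)^{1/2}\geq\sin\omega.
\end{equation}

\begin{lem}\label{SECTION}
If \eqref{KFLAT} holds and $\rho>0$, then $K\cap\bu^\perp$ contains a
$(d-1)$-dimensional cone $K'$ with $|K'|_{\bu}\gg\rho^d|K|$.
If $k=0$, then $K'$ has apex $\bp$ and $|K'|_{\bu}\gg\rho^{d-2}|K|$.
\end{lem}

\begin{proof}
The hyperplane $\bu^\perp$ cuts $D$ into two parts, each of depth at least
$b(1-\sqrt{1-\rho^2})\geq b\rho^2/2$.
So there is $\by\in\overline D$ with $|\bu\cdot\by|=b\rho^2\|\bu'\|/2$ and
$k\,\bu\cdot\by\leq0$. The segment from $\by$ to $\bp$ meets $\bu^\perp$ in a
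point $\ba$ with
\[
a_1=\frac{h|\bu\cdot\by|}{|\bu\cdot\by|+|k|}\gg hb\rho^2\|\bu'\|.
\]
If $k=0$, then $\ba=\bp$ and $a_1=h\gg hb\|\bu'\|$.
Let $K'$ be the cone with base $D\cap\bu^\perp$ and apex $\ba$.
Its height is $a_1\|\bu\|/\|\bu'\|$, so
$|K'|_{\bu}\asymp(\rho b)^{d-2}a_1/\|\bu'\|$.
\end{proof}

Applying \eqref{FIRST} to $K'$, we see that under \eqref{KFLAT}
\begin{equation}\label{G}
\PP(\Lambda_{\bu}\text{ avoids }K)\ll\min\{1,(|K|\omega^d)^{-1}\}.
\end{equation}
The mean of the right hand side over the directions of $\bu'$ is
\begin{equation}\label{MEAN}
\ll\int_0^\infty\min\{1,(|K|\omega^d)^{-1}\}\,\omega^{d-3}\,d\omega
\ll|K|^{-1+\frac2d}.
\end{equation}
By Lemma~\ref{SLICE} we gain this factor in \eqref{FIRST}.
Thus, for both $\mu$ and $\mu_{\bp}$,
\begin{equation}\label{CONEUP}
\PP(L\text{ avoids }K)\ll|K|^{-2+\frac2d}.
\end{equation}

\subsection{Vanishing}\label{CONEZERO}

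For $e>0$, the set $D\cap(-D)$ contains the product of a segment of length $eb$
along $\bz$ and an orthogonal $(d-2)$-dimensional ball of radius $b\sqrt e/2$.
Hence the open double cone over $D\cap(-D)$ with apexes $\pm\bp$ has volume
$\gg e^{d/2}|K|$. It is convex, symmetric, and contained in
$K\cup(-K)\cup\be_1^\perp$.
If $e^{d/2}|K|$ is large, it contains a non-zero point of $L$, by Minkowski's
theorem.

It remains to see that $L\cap\be_1^\perp=\{\bo\}$ almost surely.
Both measures are invariant under the shears
$\bx\mapsto\bx+(\by\cdot\bx)\bp$ with $\by\in\bp^\perp$, and a given
$\bx\neq\bo$ is sent into $\be_1^\perp$ only for a null set of $\by$.
The claim follows by Fubini's theorem.

\subsection{The lower bound}

After a unimodular map we may assume that $b=1$ and $\bp=h\be_1$, with
$h\asymp v\gg1$. Then $K$ lies in the cylinder
$Z=\{0<x_1<h,\ \|\bx'-\bz\|<1\}$.
Suppose that $e\leq\varepsilon^2h^{-2/d}$.
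Consider $\bu=(k/h,\bu')$ with $k>0$ and $0<\|\bu'\|\leq c$, where the angle
$\omega$ between $\bu'$ and $\bz$ is at most $\varepsilon h^{-1/d}$.
Then $\pi_1(Z\cap\bu^\perp)$ lies in the cap
$\{\|\bx'-\bz\|<1,\ \bu'\cdot\bx'<0\}$, which has depth
$1-(1-e)\cos\omega\leq e+\omega^2$. By \eqref{PROJ},
\[
|Z\cap\bu^\perp|_{\bu}\ll(e+\omega^2)^{d/2}h/k\ll\varepsilon^d/k.
\]
For $p(Z)$, let $W$ consist of these $\bu$ with $c\leq k\leq2c$; then
$|\bu\cdot\bx|\leq4c<1$ on $Z$.
For $p_{\bp}(K)$, take $k=1$ instead; then $|\bu\cdot\bx|<1$ on $K$, since
$|\bu\cdot\bx|\leq2c$ on $D$ and $\bu\cdot\bp=1$.
In both cases $\operatorname{diam}W\ll c$ and $\|\bu\|\ll1$.
So Lemma~\ref{LOW} applies, and the probability is
$\gg h^{-1}h^{-\frac{d-2}d}=h^{-2+\frac2d}$.
This proves Theorem~\ref{CONE}.\qed

\section{The case of a cut ball; proof of Theorem \ref{CUT}}\label{CUTSEC}

The case $t=0$ is contained in Theorem~\ref{BALL}, so let $t>0$.
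We may take $\bn=\be_1$ and $\bq=((1-t)r,\bz)$.
The base $D=B\cap\be_1^\perp$ has radius $b=r\sqrt{t(2-t)}$, and $\fC$ has height
$h=(2-t)r$. Let $K\subset\fC$ be the cone over $D$ with apex $(h,\bz)$.
If $t\geq1$, then $\fC$ lies between $K$ and the right cylinder of height $h$
over $D$, and Section~\ref{CONESEC} gives the result.

Assume from now on that $0<t<1$. Then $v\asymp r^d$ and
\[
N:=rb^{d-1}\asymp|K|\asymp vt^{\frac{d-1}2}.
\]
By Section~\ref{CONEZERO}, $p(\fC)=0$ when $eN^{2/d}$ is large.
We must show that $p(\fC)\ll r^{-2d}(1+N^{2/d})$, and that the reverse bound
holds when $eN^{2/d}$ is small.

\subsection{The upper bound}

Let $B'\subset\fC$ be the ball whose diameter joins $(0,\bz)$ to $(h,\bz)$.
Lemma~\ref{FLAT} for $B'$ and Lemma~\ref{SLICE} give
\[
p(\fC)\leq\int_{\|\bu\|\leq A/r}\PP(\Lambda_{\bu}\text{ avoids }\fC)\,d\bu.
\]
Let $\theta\in[0,\frac\pi2]$ be the angle between $\R\bu$ and $\R\be_1$.

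Where $\theta\leq16b/r$ we use the cone $K$.
This part of the domain has volume $\ll r^{-2d}N$, is invariant under rotations
of $\bu'$, and satisfies \eqref{KFLAT}.
By \eqref{G} and \eqref{MEAN} it contributes $\ll r^{-2d}N^{2/d}$.
(For $d=2$ the volume bound suffices.)

Where $\theta>16b/r$ we use the ball $B'$.
Here $b\leq\frac18r\sin\theta$, so the projection $\ba$ of its center
$(h/2,\bz)$ to $\bu^\perp$ has $\|\ba\|\geq\frac38r\sin\theta$.
The section $B'\cap\bu^\perp$ is the ball with center $\ba$ and radius $R$ given
by $\|\ba\|^2=R^2+\|\bz\|^2$. Since $\|\bz\|\leq b$, we have $R\gg r\theta$ and
$R^{d-1}/\|\bu\|\gg r^d\theta^{d-1}$.
For $d\geq3$, rescaling \eqref{BALLUP} in dimension $d-1$ gives
\[
\PP(\Lambda_{\bu}\text{ avoids }B')\ll\min\{1,(r^d\theta^{d-1})^{-2}\}
+\Bigl(\frac b{r\theta}\Bigr)^{d-2}(r^d\theta^{d-1})^{-1}.
\]
For $d=2$ this holds without the last term, since the probability is zero when
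$R>\|\bu\|$. Integrated against $r^{-d}\theta^{d-2}d\theta$ over $\theta>b/r$,
each term gives $O(r^{-2d})$. The upper bound follows.

\subsection{The lower bound}

Put $s^2=r^2-\|\bq\|^2=b^2-\|\bz\|^2$, so that $s\leq b$ and $s^2\leq2eb^2$.
If $N$ is less than a suitable constant, then $rs^{d-1}$ is small and
$p(\fC)\geq p(B)\gg r^{-2d}$ by Section~\ref{BALLLOW}.

Assume therefore that $N\gg1$ and $e\leq\varepsilon^2N^{-2/d}\leq\frac12$.
With $\eta=\varepsilon(b/r)^{1/d}$ we then have $s^2\leq2\eta^2$.
Rotate so that $\bq=q_1\be_1+q_2\be_2$ with $q_2=\|\bz\|\geq b/2$.
Let $W$ consist of the vectors
\[
\bu=\lambda(\bq+a\be_1+\by),\qquad
\frac c{r^2}\leq\lambda\leq\frac{2c}{r^2},\quad r\leq a\leq2r,\quad
\by\perp\be_1,\be_2,\quad\|\by\|\leq\eta.
\]
Since $\|\bu\|\ll c/r$, conditions (a) and (b) of Lemma~\ref{LOW} hold.
A point $\bx\in\fC\cap\bu^\perp$ satisfies $x_1>0$,
$\|\bx\|^2<2\bq\cdot\bx+s^2$ and $\bq\cdot\bx=-ax_1-\by\cdot\bx$. Therefore
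\[
\|\bx+\by\|^2+2ax_1<\|\by\|^2+s^2\leq3\eta^2,
\]
so that $\|\bx\|\ll\eta$ and $x_1\ll\eta^2/r$.
By \eqref{PROJ} with $j=2$,
\[
|\fC\cap\bu^\perp|_{\bu}\ll\frac{\eta^d}{r\lambda q_2}\ll\frac{\varepsilon^d}c,
\]
and (c) holds. The parametrization of $W$ has Jacobian $\lambda^{d-1}q_2$, so
\[
p(\fC)\gg|W|\gg r^{-2d}\,br\eta^{d-2}\gg r^{-2d}N^{2/d}.
\]
This proves Theorem~\ref{CUT}.\qed

\section{Bounding the collision kernel; proof of Theorem \ref{KERNEL}}
\label{KERNELSEC}

The theorem is trivial for $\xi<1$, so let $\xi\geq1$.
Take $\fC$ and $\bp$ as in \eqref{CYL}.
A lattice which contains $\bp$ and avoids $\fC$ also avoids $\fC'=\bp-\fC$,
which is the cylinder \eqref{CYL} with $\bw$ in place of $\bz$.
Let $P(\bu)$ be the probability that $\Lambda_{\bu}$ avoids $\fC\cup\fC'$.
By Lemmas~\ref{FLAT} and~\ref{SLICE},
\begin{equation}\label{SUM}
\Phi_{\bo}(\xi,\bw,\bz)\leq\xi^{-1}\sum_{|k|\leq A}I_k,\qquad
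I_k=\int_{\bu\cdot\bp=k,\ \|\bu'\|\leq A}P(\bu)\,d\bu'.
\end{equation}
Put $\bn=\bu'/\|\bu'\|$ and, as in \eqref{RHO},
\[
\rho_{\bz}=\sqrt{1-(\bn\cdot\bz)^2},\qquad
\rho_{\bw}=\sqrt{1-(\bn\cdot\bw)^2},\qquad
\rho=\max(\rho_{\bz},\rho_{\bw}).
\]
Each of $\fC,\fC'$ contains the cone with the same base and apex $\bp$.
So Lemma~\ref{SECTION}, and \eqref{CONEUP} in dimension $d-1$, give
\begin{equation}\label{PBOUND}
P(\bu)\ll\min\{1,(\xi\rho^m)^{-\beta}\},\qquad\beta=2-\tfrac2{d-1}\geq1.
\end{equation}
Here we may take $m=d$ for every $k$, and $m=d-2$ for $k=0$.

Let $\omega$ be the angle between $\R\bu'$ and $\R\bz$, and let
$\varphi_0=\min(\varphi,\pi-\varphi)$ be that between $\R\bz$ and $\R\bw$.
By \eqref{RHO} and the triangle inequality, $\rho\gg\max(\omega,\varphi_0)$.
Put $\lambda=\max(\varphi_0,\xi^{-1/m})$. Provided that $m\beta>d-2$, we get
\begin{align}\notag
I_k&\ll\int_0^\infty\bigl(\xi\max(\omega,\lambda)^m\bigr)^{-\beta}
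\omega^{d-3}\,d\omega\ll\lambda^{d-2}(\xi\lambda^m)^{-\beta}\\
\label{IK}
&=\xi^{-\frac{d-2}m}\min\bigl\{1,(\xi\varphi_0^m)^{\frac{d-2}m-\beta}\bigr\}.
\end{align}
With $m=d$, this and \eqref{SUM} prove the theorem for $\varphi\leq\frac\pi2$.

From now on let $\varphi\geq\frac\pi2$. We must show that
\begin{equation}\label{GOAL}
I_k\ll\xi^{-1}\min\{1,(\xi\varphi_0^{d-2})^{1-\beta}\}.
\end{equation}
For $k=0$ and $d\geq4$ this is \eqref{IK} with $m=d-2$. Two cases remain.

\subsection{The terms with $k\neq0$}

It suffices to prove $P(\bu)\ll\xi^{-\beta}$.
By \eqref{PBOUND} we may assume that $\rho<\varepsilon$, a small constant.
Then $|\bn\cdot\bz|$ and $|\bn\cdot\bw|$ lie in $(1-\varepsilon^2,1)$.
The two products have opposite signs, because $\bz\cdot\bw\leq0$.
Hence $\xi u_1=k-\bu'\cdot(\bz+\bw)$ differs from $k$ by at most
$A\varepsilon^2\leq\frac12$.
After replacing $\bu$ by $-\bu$ and exchanging $\bz$ with $\bw$ as needed, we
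have $\frac12\leq\xi u_1\ll1$ and $\bn\cdot\bz<0$.

Choose a unit vector $\bm\perp\bz$ with $\bn\in\R\bz+\R\bm$ and
$\bn\cdot\bm\leq0$. Consider the open ball in $\R^{d-1}$ whose diameter joins
$\bo$ to $\bz/(2A\|\bz\|)$. On the half of it where $\bm\cdot\bx'>0$ we have
$-\frac12<\bu'\cdot\bx'<0$. So this half ball lies in
\[
\pi_1(\fC\cap\bu^\perp)=\{\bx':\|\bx'-\bz\|<1,\ -\xi u_1<\bu'\cdot\bx'<0\}.
\]
Its flat side has $\bo$ in its closure, so it contains a cone of volume $\gg1$.
The lattice $\pi_1\Lambda_{\bu}$ is Haar-random of covolume $u_1\ll\xi^{-1}$.
Thus \eqref{CONEUP} gives $P(\bu)\ll\xi^{-\beta}$.

\subsection{The term $k=0$ for $d=3$}

Here $\beta=1$, and \eqref{GOAL} reads $I_0\ll\xi^{-1}$.
Let $\bm\in\R^2$ be a unit vector orthogonal to $\bn$.
The directions $\bn$ with $(\bm\cdot\bz)(\bm\cdot\bw)>0$ have total angle
$2\varphi_0$. For them $P(\bu)\ll(\xi\varphi_0)^{-1}$ by \eqref{PBOUND}, so they
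contribute $O(\xi^{-1})$.

For the other directions, choose the sign of $\bm$ so that
$\bm\cdot\bz\in[0,\rho_{\bz})$ and $-\bm\cdot\bw\in[0,\rho_{\bw})$.
Put $\Delta=\|\bu'\|/\xi$. The vectors $\bp$ and $(0,\Delta\bm)$ span a
parallelogram of area $\|\bu\|$ in $\bu^\perp$.
Hence $\Lambda_{\bu}$ contains a point $\bx=a\bp+(0,\Delta\bm)$ with $a$ uniform
in $(0,1)$. It satisfies $0<x_1<\xi$ and
\[
\bx'-\bz=a(\Delta\bm+\bw)+(1-a)(\Delta\bm-\bz).
\]
If $\Delta<\min(\rho_{\bz},\rho_{\bw})$, both $\Delta\bm+\bw$ and
$\Delta\bm-\bz$ have length less than one, so $\bx\in\fC$ and $P(\bu)=0$.
This leaves the directions with $\min(\rho_{\bz},\rho_{\bw})\leq A/\xi$,
which have total angle $O(\xi^{-1})$ by \eqref{RHO}.
Thus $I_0\ll\xi^{-1}$, and Theorem~\ref{KERNEL} is proved.\qed

\end{document}
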